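\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ra}{\rightarrow}
\newcommand{\del}{\partial}
\numberwithin{equation}{section}

\title{On future-past extremal surfaces of least area\\ and de Sitter entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Timelike extremal surfaces joining the future and past boundaries of
4-dim de Sitter space have been studied under a rotationally symmetric
ansatz. Within it, the surface through the bifurcation sphere has the
least area, a pure divergence with de Sitter entropy as coefficient. We
remove the ansatz. On an equatorial plane of the static
coordinatization, we prove that this surface is the unique minimizer,
up to isometry, among all smooth future-past extremal surfaces whose
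ends wind the boundary cylinder, whatever their shape. The same holds
on a slice of constant static time for all simple boundary curves that
bisect the sphere. The main step is a rigidity theorem: in either slice,
a surface with round ends is totally geodesic or has $K_{ab}K^{ab}>0$
everywhere. This also determines exactly which pairs of circles can be
joined. We obtain smooth surfaces and their areas for polar caps of any
size, and show by example that minimality fails off the slices.
\end{abstract}

\section{Introduction}

The cosmological horizon of 4-dim de Sitter space carries the entropy
$S_{dS}=\pi l^2/G_4$ \cite{GH}. In the static coordinatization,
\be\label{static}
ds^2=\frac{l^2}{\tau^2}\Big(-\frac{d\tau^2}{1-\tau^2}+(1-\tau^2)\,dw^2
+d\Omega_2^2\Big)\ ,
\ee
the horizons lie at $\tau=1$ and cross at the bifurcation sphere. The
future and past universes have $0<\tau<1$ and end on the boundaries
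$I^\pm$, each a Euclidean $R_w\times S^2$. In view of $dS/CFT$
\cite{dSCFT} and holographic entanglement \cite{RT}, one would like to
find $S_{dS}$ in the area of extremal surfaces anchored at $I^+$.

Real surfaces that leave $I^+$ do not return to it \cite{N15}. Narayan
\cite{N17} showed that they can end on $I^-$ instead. Working on a
boundary Euclidean time slice, namely an equatorial plane of the $S^2$,
and imposing rotational symmetry, he found a family of such future-past
surfaces labelled by a constant $0\le B<\frac12$. The $B=0$ member
passes through the bifurcation sphere, and with a cutoff at
$\tau=\epsilon$ its area in Planck units is
\be\label{S0}
S=\frac{S_{dS}}{\epsilon}+O(\epsilon)\ .
\ee
This was found to be the least area within the family, numerically and
to first order in $B^2$. On the other natural slice, $w=const$, the
hemisphere also gives (\ref{S0}), but its minimality was left open.

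The symmetric family was developed further in \cite{N20}, and the
equation for polar caps on the $w=const$ slice was treated
perturbatively in \cite{N23}. Most later work concerns no-boundary and
complex surfaces anchored at $I^+$ alone, whose areas are
pseudo-entropies \cite{DHMTT,N22,N23,N26}. For these, small deformations
of a round subregion have been studied to second order \cite{AADM1,AADM2}.
To our knowledge, the area (\ref{S0}) has not been compared with that of
future-past surfaces outside the symmetric ansatz. The comparison is
needed, because the holographic prescription selects the extremal
surface of least area. Moreover the extremization equation here is
hyperbolic, so no maximum principle makes a surface inherit the
symmetry of its ends.

We make this comparison on both slices, with no symmetry or smallness
assumption. We allow every smooth future-past extremal surface in the
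slice whose ends wind the boundary cylinder (equatorial plane) or bisect
the boundary sphere ($w=const$ slice). We prove that
\be\label{main}
\lim_{\epsilon\ra0}\Big(S-\frac{S_{dS}}{\epsilon}\Big)\ \ge\ 0\ ,
\ee
where the limit may be $+\infty$, and that equality holds only for the
totally geodesic surfaces through the bifurcation sphere.

The finite part of the area is an integral of the squared extrinsic
curvature $K_{ab}K^{ab}$, as Alexakis and Mazzeo found in hyperbolic
space \cite{AM}. There the integrand has a sign. On a timelike surface
it does not, and the main work is to show that round ends force it to be
positive unless $K_{ab}\equiv0$. In Euclidean signature, statements of
this type follow from holomorphy of the Hopf differential
\cite{Nitsche}. Here that differential becomes a pair of real functions
of one variable, and a global argument is required. We use the
integrability of strings in de Sitter space \cite{dVS}, John's idea of
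following characteristics as they reflect off the boundary \cite{John},
and a monodromy argument in the spirit of Hitchin's work on harmonic
tori \cite{Hitchin}.

In sec.~2 we describe the slices and the class of surfaces. In sec.~3 we
derive the area formula, the rigidity theorem and (\ref{main}). We then
show that two circles can be joined within a slice if and only if one
coincides with, or is disjoint from, the antipode of the other. We also
solve the polar cap problem and give examples that test the hypotheses.
Sec.~4 is a discussion, and Appendix~A reviews the symmetric surfaces.

\section{The static coordinatization and its slices}\label{sec:setup}

We measure lengths in units of $l$, so a surface of area $A$ has
$S=l^2A/4G_4=S_{dS}A/4\pi$. As in \cite{N17}, timelike areas are taken
real and positive. de Sitter space is the hyperboloid $X\cdot X=1$ in
$R^{1,4}$, with $X=(X^0,\vec X,X^4)$ and signature $(-++++)$. In the
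future and past universes,
\be
\vec X=r\,\hat n\ ,\qquad (X^0,X^4)=\pm\sqrt{r^2-1}\,(\cosh w,\sinh w)\ ,
\qquad r=\frac1\tau\ ,\quad \hat n\in S^2\ .
\ee
The cutoff is $r\le1/\epsilon$. Points of $I^\pm$ are future and past
null rays, and the boundary metric $dw^2+d\Omega_2^2$ is the metric of
the section $|\vec X|=1$ of the light cone. The antipodal map
$X\ra-X$ exchanges $I^+$ and $I^-$ and preserves $w$.

The equatorial plane is $X^3=0$, and the $w=0$ slice is $X^4=0$. Thus
each slice is a $dS_3\subset R^{1,3}$, and the isometry
$X^3\leftrightarrow X^4$ exchanges them. Only the cutoff distinguishes
them, giving the boundary $R_w\times S^1$ in one case and $S^2$ in the
other. A curve on the boundary of a slice is \emph{round} if its null
rays are orthogonal to a fixed unit spacelike vector $n\in R^{1,3}$.
Latitudes on $S^2$ and circles $w=const$ on $R_w\times S^1$ are round.

To specify the surfaces, write $X=(\tan\eta,\ \Omega/\cos\eta)$ with
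$\Omega\in S^3$. The conformal completion is
$[-\frac\pi2,\frac\pi2]\times S^3$, with metric $-d\eta^2+d\Omega_3^2$.
By a \emph{future-past surface} we mean a smooth immersion of a compact
connected surface $\Sigma$ into the completion such that
\begin{itemize}
\item $\del\Sigma$ is the preimage of $I^+\cup I^-$;
\item $\Sigma$ is timelike in the completion, up to and including $\del\Sigma$;
\item the interior is extremal in de Sitter space, i.e.\ $\Box_\Sigma X=-2X$.
\end{itemize}
Self-intersections are allowed, while null pieces and creases are not.
Since $\eta$ has no critical points on a timelike surface, $\Sigma$ is a
cylinder with one end $\gamma_\pm$ on each of $I^\pm$. When computing
areas we assume that the ends avoid the points $w=\pm\infty$, and we
write $L_\pm$ for their lengths in the boundary metric, counted with
multiplicity.

The $B=0$ surface of \cite{N17} is the totally geodesic $dS_2$
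\be
\Sigma_0:\qquad X^0=-\cot t\ ,\qquad X^1+iX^2=\frac{e^{i\sigma}}{\sin t}\ ,
\qquad X^3=X^4=0\ ,\qquad 0<t<\pi\ .
\ee
Its area $4\pi\sqrt{\epsilon^{-2}-1}$ gives (\ref{S0}). We call its
images under $w$-translations and rotations of the $S^2$ the
\emph{bifurcation surfaces}.

The second variation does not decide whether $\Sigma_0$ has least area,
even among nearby extremal surfaces. A small normal displacement
$\varphi$ obeys
$\varphi_{tt}-\varphi_{\sigma\sigma}=2\varphi/\sin^2t$. For every
integer $j\ge2$ this has the solution
\be\label{zeromodes}
\varphi=\cos j\sigma\ (\cot t\,\sin jt-j\cos jt)\ ,
\ee
which vanishes at both ends. So there are infinitely many zero modes
that break the rotational symmetry while keeping the ends fixed.

\section{Future-past extremal surfaces without symmetry}

Until sec.~\ref{sec:examples}, $\Sigma$ is any future-past surface
contained in one of the slices.

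The two families of null curves on $\Sigma$ are transverse to the
circles $\eta=const$, so each null curve runs from $\gamma_-$ to
$\gamma_+$. Choose a $2\pi$-periodic parameter on $\gamma_-$. On the
universal cover of $\Sigma$, label a point by the parameters $v\le u$
at which its two null curves meet $\gamma_-$. Null curves of opposite
families cross at most once on the cover, so $(u,v)$ are global
coordinates. They identify the cover with a strip
\be\label{strip}
v\le u\le f(v)\ ,\qquad\quad f(v)>v\ ,\quad f'>0\ ,\quad f(v+2\pi)=f(v)+2\pi\ ,
\ee
with $f$ smooth. The ends are $u=v$ and $u=f(v)$, and $\Sigma$ is the
quotient by $(u,v)\ra(u+2\pi,v+2\pi)$. The vectors $X_u$ and $-X_v$ are
null and future directed. We write the induced metric as
\be
ds^2=\frac{4\,du\,dv}{h^2}\ ,\qquad X_u\cdot X_v=\frac{2}{h^2}\ .
\ee
Here $h$ is $\cos\eta$ times a smooth positive function. Thus $h$ and
$hX$ are smooth up to the ends, where $h$ has a simple zero.

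Let $N$ be the unit normal of $\Sigma$ in the slice, and let $Q=K_{uu}$
and $R=K_{vv}$. Expanding in the frame $X,X_u,X_v,N$ and using
extremality gives
\begin{gather}
X_{uv}=-\frac{2}{h^2}X\ ,\qquad X_{uu}=-\frac{2h_u}{h}X_u+QN\ ,\qquad
X_{vv}=-\frac{2h_v}{h}X_v+RN\ ,\label{frame}\\
N_u=-\tfrac12Qh^2X_v\ ,\qquad N_v=-\tfrac12Rh^2X_u\ .\label{dN}
\end{gather}
Equality of mixed third derivatives gives the standard reduced
equations (see \cite{dVS}),
\be\label{gauss}
Q=Q(u)\ ,\qquad R=R(v)\ ,\qquad hh_{uv}-h_uh_v=1-\tfrac14QR\,h^4\ .
\ee
Every value of $u$ and of $v$ occurs in the interior, so $Q$ and $R$ are
smooth $2\pi$-periodic functions on the whole line. The equations keep
their form under increasing reparametrizations $\hat u(u)$, $\hat v(v)$,
with
\be\label{cov}
\hat h=\sqrt{\hat u'\hat v'}\ h\ ,\qquad \hat Q=Q/\hat u'^2\ ,\qquad
\hat R=R/\hat v'^2\ .
\ee
Note that $K_{ab}K^{ab}=\frac12QRh^4$, which locally can have either sign.

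\subsection{The ends and the area}

Near $\gamma_-$ put $u=\sigma+t$ and $v=\sigma-t$. Then (\ref{gauss})
and the first equation in (\ref{frame}) become
\be\label{ts}
h_t^2-hh_{tt}+hh_{\sigma\sigma}-h_\sigma^2=4-QRh^4\ ,\qquad\quad
X_{tt}-X_{\sigma\sigma}=\frac{8}{h^2}X\ .
\ee
Orders $t^0$ and $t^1$ of the first equation give $h=2t+O(t^3)$. Hence
$8/h^2=2/t^2+c(\sigma)+O(t)$ for some function $c$. Since $tX$ is
smooth, orders $t^{-2}$ and $t^{-1}$ of the second equation give
\be\label{Xexp}
X=\frac{\xi(\sigma)}{t}+t\,\zeta(\sigma)+O(t^2)\ ,\qquad
2\zeta=-\xi''-c\,\xi\ .
\ee
The conditions $X^2=1$ and $X_\sigma^2=4/h^2$ imply $\xi^2=0$ and
$\xi'^2=1$. The null vector $\xi$ traces out $\gamma_-$. The end
$\gamma_+$ is treated in the same way in the coordinates
$(u,\hat v=f(v))$, with the sign of $t$ reversed.

The area element is $4\,dt\,d\sigma/h^2$, and (\ref{gauss}) can be
written as
\be
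\frac{4}{h^2}=QRh^2+(\del_\sigma^2-\del_t^2)\log h\ .
\ee
By (\ref{Xexp}), the cutoff near $\gamma_-$ lies at
$t_\epsilon(\sigma)=\epsilon|\vec\xi\,|+O(\epsilon^3)$. There the total
derivative contributes
\be
\oint\big[(\log h)_t+t_\epsilon'\,(\log h)_\sigma\big]\,d\sigma
=\frac1\epsilon\oint\frac{d\sigma}{|\vec\xi\,|}+O(\epsilon)
=\frac{L_-}{\epsilon}+O(\epsilon)\ .
\ee
The last step holds because the curve $\xi/|\vec\xi\,|$ has speed
$1/|\vec\xi\,|$. Near $\gamma_+$, the change of coordinates adds
$\frac12\log f'(v)$ to $\log h$. This alters the boundary term by a
multiple of $\oint d\log f'=0$, so that end contributes
$L_+/\epsilon+O(\epsilon)$. Altogether,
\be\label{area}
A=\frac{L_++L_-}{\epsilon}+A_{fin}+O(\epsilon)\ ,\qquad
A_{fin}=\frac12\int_\Sigma QR\,h^2\,du\,dv=\frac12\int_\Sigma K_{ab}K^{ab}\,dA\ .
\ee
This is the timelike counterpart of the formula in \cite{AM}. It shows
in particular that $A_{fin}$ is invariant under de Sitter isometries.

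We also need the behaviour of $N$ at the ends. The vectors $tX$,
$tX_\sigma$ and $(tX)_t/t$ are orthogonal to $N$ and smooth up to $t=0$,
where they equal $\xi$, $\xi'$ and $2\zeta$. These span the same space
as $\xi,\xi',\xi''$, which is a Lorentzian 3-space since
$\xi\cdot\xi''=-1$. Hence $N$ is smooth up to $t=0$ and is orthogonal
there to $\xi,\xi',\xi''$. Moreover $h^2X_u\ra-2\xi$ and
$h^2X_v\ra2\xi$, so (\ref{dN}) gives
\be\label{Nend}
N_\sigma\big|_{t=0}=(R-Q)\,\xi\ .
\ee
If the end is round, with $n\cdot\xi=0$, then $N=\pm n$ is constant
along it, and so $Q=R$ there.

\subsection{Surfaces with round ends}\label{sec:rigid}

Now let both ends be round. Applying (\ref{Nend}) at each end, and using
(\ref{cov}) at $\gamma_+$, we obtain
\be\label{inv}
R(v)=Q(v)\ ,\qquad\quad Q(f(v))\,f'(v)^2=Q(v)\qquad\text{for all }v\ .
\ee
We will show that $Q$ either vanishes identically or has no zeros.
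Suppose, to the contrary, that $Q$ has a zero and $Q\not\equiv0$. We
reach a contradiction in four steps.

\medskip\noindent\textbf{(1) Some reflected light rays close up.}
By (\ref{inv}), the circle map defined by $f$ preserves the finite
measure $|Q|^{1/2}du$. It therefore permutes the arcs on which
$Q\neq0$ and preserves their masses. Only finitely many arcs can have a
given positive mass, so every arc is periodic. Lift one of them to an
interval $J=(u_1,u_2)$, so that $Q\ne0$ on $J$ and $Q(u_1)=0$. Then some
iterate of $f$ satisfies $f^q(J)=J+2\pi m$ with $q\ge1$, and $m\ge1$
because $f(v)>v$. The map $f^q-2\pi m$ of $J$ preserves the strictly
increasing function $\int_{u_1}^u|Q|^{1/2}$. Hence
\be\label{closed}
f^q(u)=u+2\pi m\qquad\text{for all }u\in J\ .
\ee

\medskip\noindent\textbf{(2) The function $h$ extends to the whole plane.}
In (\ref{ts}) the product $QR=Q(\sigma+t)Q(\sigma-t)$ is now even in
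$t$. Suppose that $h_j(\sigma)t^j$ is the lowest nonzero even term in
the Taylor series of $h$, so that $j\geq2$. Order $t^{j-1}$ of
(\ref{ts}) reads $2j(3-j)h_j=0$, which is impossible. So the Taylor
series is odd in $t$, and the odd extension of $h$ across $\gamma_-$ is
smooth. The same holds for $\hat h$ at $\gamma_+$, in the coordinates
$(u,f(v))$.

The curves $u=f^i(v)$, $i\in\mathbb Z$, cut the plane into strips.
Extend $h$ from (\ref{strip}) to all of them by
\be\label{ext}
h(v,u)=-h(u,v)\ ,\qquad
h\big(f(u),f^{-1}(v)\big)=\sqrt{f'(u)\,(f^{-1})'(v)}\ h(u,v)\ .
\ee
Across the curves $i=0$ and $i=1$ these are the two odd extensions just
described, and the second rule shifts $i$ by two. So $h$ is smooth on
$R^2$. By (\ref{cov}) and (\ref{inv}) it satisfies (\ref{gauss})
everywhere, and it is still invariant under
$(u,v)\ra(u+2\pi,v+2\pi)$. Iterating (\ref{ext}) $q$ times and using
(\ref{closed}) gives $h(u,v+4\pi m)=h(u+2\pi m,v+2\pi m)$ for
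$u,v\in J$. Therefore
\be\label{period}
h(u,v+\Pi)=h(u,v)\qquad\text{for }u,v\in J\ ,\qquad\quad \Pi=4\pi m>0\ .
\ee

Where $h=0$, equation (\ref{gauss}) gives $h_uh_v=-1$, so the zeros of
$h$ are simple. The $u$-derivative of (\ref{gauss}) is
\be\label{dgauss}
hh_{uuv}-h_vh_{uu}=-\tfrac14R\,(Qh^4)_u\ .
\ee
It shows that $h_{uu}=0$ wherever $h=0$, and likewise $h_{vv}=0$ there.
Hence
\be
T=\frac{h_{uu}}{h}\ ,\qquad \tilde T=\frac{h_{vv}}{h}\ ,\qquad
p=-\tfrac14R\,h^2
\ee
are smooth on $R^2$. From (\ref{dgauss}) and from $h_{uu}=Th$ we get,
respectively,
\be\label{Tp}
T_v=2Qp_u+Q'p\ ,\qquad\quad p_{uuu}=4Tp_u+2T_up\ .
\ee

\medskip\noindent\textbf{(3) The monodromy along the closed rays is scalar.}
For real $z\neq0$ consider the linear system
\be\label{lax}
\psi_{uu}=U\psi\ ,\qquad \psi_v=z\big(p\,\psi_u-\tfrac12p_u\psi\big)\ ,
\qquad\quad U=T+\frac Qz\ ,
\ee
a Lax pair of the type used in \cite{CH}. Its compatibility condition is
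$U_v=z(2Up_u+U_up-\frac12p_{uuu})$, which is exactly (\ref{Tp}). For the
column vector $\Psi=(\psi,\psi_u)$ the system reads
$\Psi_u={\cal U}\Psi$, $\Psi_v={\cal V}\Psi$, with
\be
{\cal U}=\begin{pmatrix}0&1\\U&0\end{pmatrix}\ ,\qquad
{\cal V}=-\frac R4\begin{pmatrix}-z\,hh_u&z\,h^2\\
Qh^2-z\,h_u^2&z\,hh_u\end{pmatrix}\ .
\ee
Fix $v_0\in J$, and let $M(u,z)$ be the matrix that propagates solutions
of $\Psi_v={\cal V}\Psi$ from $v_0$ to $v_0+\Pi$ at fixed $u$. Since
${\cal V}$ is smooth and polynomial in $z$, the matrix $M$ is entire in
$z$ and smooth for all real $u$, including $u=u_1$.

For $u\in J$, (\ref{period}) shows that ${\cal U}$ takes the same value
at $v_0$ and at $v_0+\Pi$. Compatibility then gives $M_u=[{\cal U},M]$.
With $b=M_{12}$, and primes denoting $u$-derivatives at $v=v_0$, this
implies
\be\label{comp}
b'=M_{22}-M_{11}\ ,\qquad b''=2Ub-2M_{21}\ ,\qquad b'''=4Ub'+2U'b\ .
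\ee
The last equation is
\be
z\,(b'''-4Tb'-2T'b)=4Qb'+2Q'b\ .
\ee
Expand $b=\sum_{j\ge0}b_j(u)z^j$, and suppose that $b_j$ is the first
coefficient not identically zero on $J$. Order $z^j$ gives
$2Qb_j'+Q'b_j=0$, so $Qb_j^2$ is constant on $J$. As $u\ra u_1$, the
function $b_j$ stays bounded while $Q\ra0$, so the constant is zero.
Then $b_j\equiv0$ on $J$, contrary to its choice. Hence $b\equiv0$ on
$J$. By (\ref{comp}), $M(u,z)$ is a multiple of the identity for all
$u\in J$ and real $z\ne0$, and by continuity also for $z=0$.

\medskip\noindent\textbf{(4) A scalar monodromy contradicts Sturm comparison.}
Fix $u_0\in J$, let $\Psi$ solve $\Psi_v={\cal V}\Psi$ along $u=u_0$,
and set $\chi=h\Psi_2-h_u\Psi_1$. The two rows of the system are
\be
\del_v\Psi_1=-\tfrac z4Rh\,\chi\ ,\qquad
\del_v\Psi_2=-\tfrac z4Rh_u\,\chi-\tfrac14QRh^2\,\Psi_1\ .
\ee
Using these, and then (\ref{gauss}), we find
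\be\label{chiv}
\chi_v=h_v\Psi_2-\big(h_{uv}+\tfrac14QRh^3\big)\Psi_1\ ,\qquad\quad
h\chi_v-h_v\chi=-\Psi_1\ .
\ee
Differentiate the second relation and divide by $h$, whose zeros on this
line are isolated. Since $R(v)=Q(v)$, the result is
\be\label{sturm}
\chi_{vv}=\Big(\tilde T(u_0,v)+\frac z4\,Q(v)\Big)\chi\ .
\ee
Now take $\Psi=(h,h_u)$ at $v=v_0$. Then $\chi(v_0)=0$, and
(\ref{chiv}), (\ref{gauss}) give $\chi_v(v_0)=-1$. By step (3) and
(\ref{period}), $\Psi$ is again proportional to $(h,h_u)$ at $v_0+\Pi$.
So $\chi(v_0+\Pi)=0$ for \emph{every} real $z$.

The angle swept out by the nonzero vector $(\chi_v,\chi)$ between $v_0$
and $v_0+\Pi$ is therefore a multiple of $\pi$. It is continuous in $z$,
hence constant. This multiple counts the zeros of $\chi$ in
$(v_0,v_0+\Pi]$, so their number is independent of $z$. But
$Q(v_0)\neq0$. As $zQ(v_0)\ra-\infty$, the coefficient in (\ref{sturm})
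tends uniformly to $-\infty$ on a fixed interval starting at $v_0$. By
Sturm comparison the number of zeros there grows without bound. This is
the required contradiction.

\medskip
Two cases remain. If $Q\equiv0$, then $N$ is constant by (\ref{dN}), and
$\Sigma$ covers the totally geodesic $dS_2$ given by $N\cdot X=0$.
Otherwise $Q$ has a fixed sign, and $QR=Q(u)Q(v)>0$. With (\ref{area}),
we have proved the following rigidity theorem.
\begin{quote}
\emph{A future-past surface in a slice with both ends round is either
totally geodesic, with $A_{fin}=0$, or has $K_{ab}K^{ab}>0$ at every
interior point, and then $A_{fin}>0$.}
\end{quote}

\subsection{Least area on the equatorial plane and the $w=const$ slice}

On the equatorial plane the boundary metric is $dw^2+d\phi^2$. An end
that winds the $S^1$ has $L\ge\oint|d\phi|\ge2\pi$. Equality holds only
for a circle $w=const$ traversed once.

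On the $w=const$ slice, a simple closed curve enclosing area $a$ on the
unit sphere obeys the isoperimetric inequality $L^2\ge a(4\pi-a)$, with
equality only for circles \cite{Osserman}. An end that bisects the
sphere has $a=2\pi$, so again $L\ge2\pi$. Equality holds only for a
great circle.

In both cases (\ref{area}) reads
\be
S-\frac{S_{dS}}{\epsilon}=\frac{S_{dS}}{4\pi}
\Big(\frac{L_++L_--4\pi}{\epsilon}+A_{fin}\Big)+O(\epsilon)\ .
\ee
If $L_++L_->4\pi$, this tends to $+\infty$. If $L_++L_-=4\pi$, both ends
are round, and sec.~\ref{sec:rigid} gives $A_{fin}>0$ unless $\Sigma$ is
totally geodesic. A totally geodesic surface ending once on a circle
$w=const$, or on a great circle, is a bifurcation surface. This
establishes our main result.
\begin{quote}
\emph{Let $\Sigma$ be a future-past surface that lies either (i) in an
equatorial plane, with each end winding the $S^1$, or (ii) in a
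$w=const$ slice, with each end a simple closed curve dividing the $S^2$
into equal areas. Then
$\lim_{\epsilon\ra0}(S-S_{dS}/\epsilon)$ exists in $[0,+\infty]$. It
vanishes if and only if $\Sigma$ is a bifurcation surface.}
\end{quote}
The two ends need not have the same shape, and no symmetry between the
top and bottom halves of $\Sigma$ is assumed.

\subsection{Pairs of circles and polar caps}\label{sec:caps}

The rigidity theorem also tells us which round ends are possible.
Suppose that $\Sigma$ has round ends and is not totally geodesic, and
let $n_\pm$ be the constant values of $N$ on $\gamma_\pm$. A future
directed timelike curve from $\gamma_-$ to $\gamma_+$ has $du>0$ and
$dv<0$. Along it, (\ref{dN}) gives
\be
dN=\tfrac12h^2\big(Q\,(-X_v)\,du+R\,X_u\,|dv|\big)\ .
\ee
Since $Q$ and $R$ have the same fixed sign, this vector is timelike with
a fixed time orientation. So $n_+-n_-$ is timelike, which means
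\be
n_+\cdot n_-=\cosh\delta\qquad\text{for some }\delta>0\ .
\ee
The plane spanned by $n_\pm$ is then Lorentzian, and its orthogonal
complement contains no null ray. In other words $\gamma_+$ is disjoint
from the antipodal image $-\gamma_-$.

Conversely, if $\gamma_+$ and $-\gamma_-$ are disjoint circles, their
normals span a Lorentzian plane. An isometry takes this plane to the
$(X^0,X^4)$-plane, and the two ends to circles $w=\pm\delta/2$ in the
equatorial plane. Appendix~A shows that the symmetric surfaces, with
$B=k/(1+k^2)$ and $0\le k<1$, join such circles and have
\be\label{sym}
\delta(k)=\int_0^\pi\frac{k\sqrt{1+k^2}\ d\vartheta}
{(1+k^2\cos^2\vartheta)\sqrt{1-k^2\sin^2\vartheta}}\ ,\qquad
A_{fin}=4\pi\,\frac{{\bf K}(k)-{\bf E}(k)}{\sqrt{1+k^2}}\ .
\ee
Here ${\bf K},{\bf E}$ are the complete elliptic integrals of modulus
$k$, and $\delta(k)$ increases from $0$ to $\infty$. Thus for any two
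round circles $\gamma_\pm\subset I^\pm$ in a slice there are three
possibilities.
\begin{itemize}
\item If $\gamma_+=-\gamma_-$, the only future-past surfaces in the
slice joining them are the totally geodesic $dS_2$ and its multiple
covers. In particular none of the zero modes (\ref{zeromodes}) extends
to a family of surfaces in the slice with fixed ends.
\item If $\gamma_+$ and $-\gamma_-$ are disjoint, such surfaces exist,
and every one of them has $A_{fin}>0$.
\item If $\gamma_+$ and $-\gamma_-$ are distinct and cross or touch,
there is no such surface.
\end{itemize}

We can now solve the polar cap problem posed in \cite{N17}. Take the
same cap $\theta\le\theta_0$ at $I^+$ and at $I^-$ on the $w=0$ slice.
Its edges are the null rays
$(X^0,X^1+iX^2,X^3)\propto(\pm1,\ \sin\theta_0\,e^{i\phi},\ \cos\theta_0)$.
The exchange $X^3\leftrightarrow X^4$ turns them into the circles
$\tanh w=\pm\cos\theta_0$ of the equatorial plane. So for every
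$0<\theta_0<\pi$ the caps are joined by a smooth surface, the image of a
symmetric one. Since $A_{fin}$ is invariant and
$L_\pm=2\pi\sin\theta_0$, its area is
\be\label{cap}
S=S_{dS}\Big(\frac{\sin\theta_0}{\epsilon}
+\frac{{\bf K}(k)-{\bf E}(k)}{\sqrt{1+k^2}}\Big)+O(\epsilon)\ ,\qquad\quad
\tanh\frac{\delta(k)}{2}=|\cos\theta_0|\ .
\ee

\subsection{General shapes, and surfaces off the slices}\label{sec:examples}

The rigidity theorem assumes round ends and a surface lying in a slice.
Two explicit families show that neither assumption can be dropped.

The first is Mikhailov's ruled $AdS$ solution \cite{Mikhailov}, carried
over to de Sitter space. The construction and the vanishing of its
finite area are his. Take any smooth closed curve of length $L$ in
$R_w\times S^2$, parametrized by arclength $s$, and put
$\xi(s)=(\cosh w,\hat n,\sinh w)$. Then $\xi^2=0$ and $\xi'^2=1$, so
\be
X=\lambda\,\xi(s)+\xi'(s)\ ,\qquad -\infty<\lambda<\infty\ ,
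\ee
lies in de Sitter space. The induced metric has
$g_{ss}=\lambda^2+\xi''^2$, $g_{s\lambda}=-1$ and $g_{\lambda\lambda}=0$.
Hence
\be
\Box X=-2X_{s\lambda}-\del_\lambda\big[(\lambda^2+\xi''^2)X_\lambda\big]=-2X\ .
\ee
In the coordinates $(s,1/\lambda)$, both $X/\lambda$ and the metric
divided by $\lambda^2$ are regular at the ends. So this is a future-past
surface joining the curve to its antipode, and it lies in a slice if the
curve does. The area element is $ds\,d\lambda$ and
$r^2=\lambda^2+|\hat n'|^2$, which gives
\be
S=\frac{L}{2\pi}\,\frac{S_{dS}}{\epsilon}+O(\epsilon)\ .
\ee
Every shape thus bounds a surface with no finite part, and this surface
is not totally geodesic unless the curve is round.

The second family has round ends and leaves the slices. Write
$R^{1,4}=R\times\mathbb C^2$, and for a constant $C$ take
\be
X=\big(x,\ \rho\,e^{i\sigma}\cos\beta,\ \rho\,e^{i\sigma}\sin\beta\big)\ ,
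\qquad \rho^2=1+x^2\ ,\quad \dot x^2=\rho^4+C^2\ ,\quad \dot\beta=\frac{C}{\rho^2}\ ,
\ee
where dots are $t$-derivatives. The induced metric is
$\rho^2(d\sigma^2-dt^2)$. The relations above imply $\ddot x=2\rho^2x$ and
$\ddot\rho-\rho\dot\beta^2=2\rho^3-\rho$. Together with the constancy of
$\rho^2\dot\beta$, these are the components of the extremality condition
$X_{tt}-X_{\sigma\sigma}=2\rho^2X$. The functions $1/x$ and $\beta$ are
smooth at the ends, where $1/x$ has a simple zero, and the ends are
great circles of $S^3$. With the global cutoff $|X^0|\le1/\epsilon$,
\be
A=\frac{4\pi}{\epsilon}-2\pi\int_{-\infty}^\infty
\Big(1-\frac{1+x^2}{\sqrt{(1+x^2)^2+C^2}}\Big)dx+O(\epsilon)\ .
\ee
For $C=0$ this is $\Sigma_0$. For $C\ne0$ the divergence is unchanged
and the finite part is negative. It tends to $-\infty$ as
$|C|\ra\infty$. So among all future-past surfaces in $dS_4$ that end on
great circles, none has least area.

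\section{Discussion}

We have shown that the area $S_{dS}/\epsilon$ found in \cite{N17} is a
sharp lower bound on both boundary Euclidean time slices, for winding or
bisecting ends of any shape. Only the bifurcation surfaces attain it. The
last example shows that the restriction to a slice, which in
\cite{N17} imitates the constant time slice of ordinary entanglement,
also matters for the existence of a minimum. As noted there, the
coefficient of a power divergence depends on the normalization of the
cutoff. The comparison of surfaces at a common cutoff, the sign of
$A_{fin}$ and the existence criterion of sec.~\ref{sec:caps} do not
depend on that normalization.

Our results bear on the relation $S_{fp}=S_{nb}-S_{nb}^*$ between
future-past and no-boundary areas, observed for maximal subregions in
\cite{N23}. In our conventions $S_{fp}=-iS$. For a cap of angular radius
$\theta_0$, the no-boundary area is
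$S_{nb}=\frac12S_{dS}(1-i\sin\theta_0/\epsilon)$ \cite{AADM2}, so the
relation requires $A_{fin}=0$. By sec.~\ref{sec:caps}, for two caps of
this radius it can hold within the slice only if their edges are
antipodal, and then the totally geodesic surface satisfies it. For caps
related by time reflection it fails unless they are hemispheres,
whichever surface in the slice is chosen. This suggests that a
description by two entangled copies of a CFT, as speculated in
\cite{N17}, should pair $I^+$ with $I^-$ through the antipodal map,
which already appears in the boundary correlators of Strominger
\cite{dSCFT}. We have not derived such a description.

Some geometric questions remain open. For disjoint circles we have shown
that $A_{fin}>0$, but not that the symmetric value (\ref{sym}) is the
least at fixed $\delta>0$. We make no claim that the ruled surfaces have
least area for their ends. The examples off the slices move the ends of
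$\Sigma_0$, so they do not decide whether $\Sigma_0$ is minimal in all
of $dS_4$ when its ends are held fixed. Finally, our proof uses the fact
that codim-2 surfaces in $dS_4$ are string worldsheets, and higher
dimensions would need a different argument.

\appendix
\section{Reviewing the rotationally symmetric surfaces}

These are the surfaces of \cite{N17,N20}, also known as circular strings
in $dS_3$ \cite{dVLS}. We describe them in a form that is regular at the
horizons, and derive (\ref{sym}).

On the equatorial plane take $X^1+iX^2=r(t)e^{i\sigma}$, with $X^0$ and
$X^4$ depending only on $t$. Then $h=2/r=2\tau$, and (\ref{ts}) gives
\be
\ddot r=2r^3-r\ ,\qquad \ddot X^0=2r^2X^0\ ,\qquad \ddot X^4=2r^2X^4\ .
\ee
At the neck we impose $\dot r=X^0=\dot X^4=0$ and
\be
r=\dot X^0=\frac{1}{\sqrt{1+k^2}}\ ,\qquad X^4=\frac{k}{\sqrt{1+k^2}}\ ,
\qquad 0\le k<1\ .
\ee
The constraints $X^2=1$, $X\cdot\dot X=0$ and $\dot X^2=-r^2$ hold there
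and are preserved by the equations. The first integrals are
\be
\dot\tau^2=1-\tau^2+B^2\tau^4\ ,\qquad X^4\dot X^0-X^0\dot X^4=B=\frac{k}{1+k^2}\ .
\ee
For $\tau<1$ the second one reads $\dot w=-B\tau^2/(1-\tau^2)$, which
recovers the equation of \cite{N17}. Substituting
$\tau=\sqrt{1+k^2}\,\sin\vartheta$ gives
\be\label{dt}
dt=\frac{\sqrt{1+k^2}\ d\vartheta}{\sqrt{1-k^2\sin^2\vartheta}}\ ,\qquad
0\le\vartheta\le\pi\ .
\ee
Thus $\tau$ has simple zeros at two finite values of $t$, where $w$ is
smooth. These are future-past surfaces in the sense of
sec.~\ref{sec:setup}, with ends at some $w=w_\pm$, and $w_-=-w_+$ by
time reflection.

To find $w_+-w_-$ without crossing a horizon, we follow the normal. Let
$\nu(t)$ be the component of $N$ along $e^{i\sigma}$. By (\ref{frame})
and (\ref{inv}), $Q=R=\frac12N\cdot X_{\sigma\sigma}=-\frac12\nu r$, and
this is constant by symmetry. Evaluating it at the neck gives
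$|\nu|=B\tau<1$. Choosing the sign of $N$, we can therefore write
\be
(N^0,N^4)=\sqrt{1-\nu^2}\,(\sinh\omega,\cosh\omega)\ .
\ee
At the ends $\nu=0$, and $N\cdot\xi=0$ gives $\omega=w_\pm$. From
(\ref{dN}) we have $\dot N^2=-QRh^2=-\nu^2$. Together with
$\dot\nu^2=B^2-\nu^2+\nu^4$, this yields $|\dot\omega|=B/(1-\nu^2)$.
Hence, using (\ref{area}) for the area,
\be
\delta=|w_+-w_-|=\int\frac{B\,dt}{1-B^2\tau^2}\ ,\qquad\quad
A_{fin}=2\pi\int B^2\tau^2\,dt\ .
\ee
With (\ref{dt}) these become (\ref{sym}). In terms of
$\kappa=k/\sqrt{1+k^2}$, the integrand of $\delta$ is
$\kappa\,(1-\kappa^2\sin^2\vartheta)^{-1}(1-k^2\sin^2\vartheta)^{-1/2}$.
It increases with $k$ and vanishes at $k=0$, and its integral diverges
as $k\ra1$. So $\delta(k)$ takes each value in $[0,\infty)$ exactly once.
The divergence at $B\ra\frac12$ is the limiting surface of \cite{N20}.
For small $B$ we get $A_{fin}\simeq\pi^2B^2$, the first order increase
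found in \cite{N17}.

\end{document}
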